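\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheoremstyle{mythm}{}{}{\itshape}{}{\bfseries}{}{.5em}{#1 #2 \thmnote{(#3)}}
\theoremstyle{mythm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{Proof}[1][]{\noindent\textbf{Proof #1}\ }{\nopagebreak\hspace*{\fill}\rule{1ex}{1.4ex}\medskip}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\sub}{\subset}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Sharp thresholds for min-max random games\\ in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

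\begin{abstract}\noindent
Two players move a token in a $d$-dimensional space for a fixed number of turns, and the winner is read off from a random colouring at the final position. Since all moves commute, the game-graph has no tree component, and the proofs of a sharp threshold by Pearl (1980) and by Cardona-Tob\'on, Sturm, and Swart (2024) do not apply. We prove sharp thresholds for such games in every dimension. On $\Z^d$, with an i.i.d.\ colouring and arbitrary finite sets of moves, the threshold is sharp for all but countably many values of the proportion in which the players share the turns. If the players move in complementary directions, at least one of them continuously, and the colouring is a Boolean model, then it is sharp for strictly alternating turns. We also show that the solution of the nonconvex Hamilton--Jacobi equation $\partial_tu=|\nabla_bu|-|\nabla_au|$, started from minus the distance to a Poisson process, converges almost surely to a deterministic constant, and we identify the limit for a self-dual initial state in each even dimension. The proofs use no planar topology. They trade the density of the colouring for the speed of one player.
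\end{abstract}

{\setlength{\parskip}{-2pt}\tableofcontents}

\newpage

\section{Introduction and main results}

\subsection{Main results}\label{S:main}

Alice and Bob play a game with a token that starts at the origin of $\Z^d$. They are given finite nonempty sets $A,B\sub\Z^d$. On her turns, Alice adds a vector of her choice from $A$ to the position of the token, and on his turns, Bob adds one from $B$. The position after $n$ moves is the outcome. Before play begins, each site is independently marked as a win for Bob with probability $p$ and as a win for Alice otherwise, and the marks are shown to both players. The turns are shared according to a parameter $0<\theta<1$: for each $t\leq n$, Bob makes $\lceil\theta t\rceil$ of the last $t$ moves. Thus $\theta=1/2$ means that the players alternate and Bob moves last. We write $P_n(\theta,p)$ for the probability that Bob has a winning strategy.

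If different histories always led to different outcomes, this would be the game on a tree of Pearl \cite{Pea80}. For alternating turns with two options each, he showed that the limiting winning probability jumps from zero to one at $p=(3-\sqrt5)/2$. Cardona-Tob\'on, Sturm, and Swart \cite[Thm~2]{CSS24} proved that there is still a sharp threshold when the moves of one player commute. Their proof relies on the tree formed by the moves of the other player. If Alice has $k\geq2$ options, Bob has $l\geq2$ options, and the outcome records only how often each option was used, then no tree is left, and we are in the setting above with
\begin{equation}\label{kl}
d=k+l-2,\qquad A=\{0,e_1,\ldots,e_{k-1}\},\qquad B=\{0,e_k,\ldots,e_d\}.
\end{equation}
The case $k=l=2$, $\theta=1/2$ is the game called ${\rm ab}$ in \cite{CSS24}. It is shown there that Alice wins this game with high probability for $p<1/64$ and Bob for $p>15/16$, and a single threshold is conjectured.

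We allow arbitrary $A$ and $B$, and assume only that the vectors in $A-A$ and $B-B$ together generate $\Z^d$, with $d\geq1$. This is no restriction, since otherwise the possible outcomes lie in a coset of a smaller lattice. Let $\hat A,\hat B$ be the convex hulls of $A,B$. We say that Alice \emph{outruns} Bob at $\theta$ if $(1-\theta)\hat A$ contains a translate of $-\theta\hat B$, and that Bob outruns Alice if $-\theta\hat B$ contains a translate of $(1-\theta)\hat A$. Let $\theta_A$ be the supremum of the $\theta\in(0,1)$ at which Alice outruns Bob, and $\theta_B$ the infimum of those at which Bob outruns Alice, with $\sup\emptyset:=0$ and $\inf\emptyset:=1$. For the games in (\ref{kl}), we have $\theta_A=0$ and $\theta_B=1$.

\begin{theorem}[Sharp threshold on the lattice]\label{T:lattice}
For all but countably many $\theta\in(0,1)$, there exist $p_{\rm c}(\theta)\in[0,1]$ and $\gamma>0$ such that
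\begin{equation}\label{latthr}
\begin{array}{ll}
P_n(\theta,p)\leq e^{-n^\gamma}\text{ for all large }n&\text{if }p<p_{\rm c}(\theta),\\[4pt]
P_n(\theta,p)\geq1-e^{-n^\gamma}\text{ for all large }n\quad&\text{if }p>p_{\rm c}(\theta).
\end{array}
\end{equation}
The function $p_{\rm c}$ is nonincreasing. It equals $1$ for $\theta<\theta_A$, lies strictly between $0$ and $1$ for $\theta_A<\theta<\theta_B$, and equals $0$ for $\theta>\theta_B$.
\end{theorem}

Exceptional values of $\theta$ do occur. If $d=1$, $A=B=\{0,1\}$, and $\theta=1/2$, then each player can undo the choices of the other, and $P_{2n}(1/2,p)=p+(1-p)p^2$ for all $n\geq1$. In this example $\theta_A=\theta_B=1/2$. We have not been able to decide whether $\theta=1/2$ is exceptional for the games in (\ref{kl}), so the conjecture of \cite{CSS24} in its original form is not proved here. Our next result shows that a vanishing handicap is enough to make the threshold sharp. It applies in particular to the games in (\ref{kl}) with alternating turns.

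\begin{proposition}[A small handicap]\label{P:handicap}
For every $\theta_A<\theta<\theta_B$, there exists $0<p_-(\theta)<1$ with the following property. Suppose that Bob gets $m_n$ extra moves before the game of $n$ moves starts, where $m_n/n\to0$ and $(\log n)^{1/(2d)}m_n/n\to\infty$. Then the probability that he has a winning strategy tends to $0$ if $p<p_-(\theta)$ and to $1$ if $p>p_-(\theta)$.
\end{proposition}

When Bob moves continuously, we need neither a generic $\theta$ nor a handicap. Let $d=d_1+d_2$ with $d_1,d_2\geq1$, and let the token move in $G=G_1\times\R^{d_2}$, where $G_1$ is $\Z^{d_1}$ or $\R^{d_1}$. We write positions as $x=(a,b)$, and let Alice control $a$ and Bob control $b$. Bob's set of moves $B$ is a convex body in $\R^{d_2}$, i.e., a compact convex set with nonempty interior. Alice's set of moves $A$ is a convex body if $G_1=\R^{d_1}$, and a finite set whose differences generate $\Z^{d_1}$ if $G_1=\Z^{d_1}$. We regard both as subsets of $G$. Fix $\rho>0$ and let $\Pi$ be a Poisson process of intensity $\lambda$ on $G$ (with respect to counting measure in the discrete coordinates). The players alternate for $n$ rounds, Alice starts, and Bob wins if the token ends at Euclidean distance at most $\rho$ from $\Pi$. Let $\tilde P_n(\lambda)$ be the probability that he has a winning strategy. For $A=\{0,1\}$, $B=[0,1]$, and $\rho<1$, this is the game ${\rm ab}$ with a continuum of moves for Bob.

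\begin{theorem}[Sharp threshold for continuous moves]\label{T:cont}
There exist $0<\lambda_{\rm c}<\infty$ and $\gamma>0$ such that
\begin{equation}
\begin{array}{ll}
\tilde P_n(\lambda)\leq e^{-n^\gamma}\text{ for all large }n&\text{if }\lambda<\lambda_{\rm c},\\[4pt]
\tilde P_n(\lambda)\geq1-e^{-n^\gamma}\text{ for all large }n\quad&\text{if }\lambda>\lambda_{\rm c}.
\end{array}
\end{equation}
At $\lambda=\lambda_{\rm c}$, for each of the two players, the probability of having a winning starting position in $[-n,n]^d$ is bounded away from zero, uniformly in $n$.
\end{theorem}

Finally, let $G=\R^d$ and let both players move simultaneously in continuous time, with velocities in the convex bodies $A$ and $B$. If Bob receives $u_0(x)$ from Alice when the token ends at $x$, then the value $u(t,x)$ of the game of duration $t$ started at $x$ is the viscosity solution \cite{ES84} of
\begin{equation}\label{HJ}
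\partial_tu=\min_{\alpha\in A}\alpha\cdot\nabla_au+\max_{\beta\in B}\beta\cdot\nabla_bu,\qquad u(0,\,\cdot\,)=u_0.
\end{equation}
For unit balls, the right-hand side is $|\nabla_bu|-|\nabla_au|$. The Hamiltonian is neither convex nor coercive. We say that $u$ \emph{stabilises to} $c\in\R$ if almost surely
\[
\lim_{t\to\infty}\ \sup_{|x|\leq Lt}|u(t,x)-c|=0\qquad\text{for all }L<\infty.
\]
For a locally finite set $\Xi\sub\R^d\times(0,\infty)$ with bounded second coordinates, we define a landscape of cones by
\begin{equation}\label{cones}
f_\Xi(x):=0\vee\sup_{(y,h)\in\Xi}\big(h-|x-y|\big).
\end{equation}

\begin{theorem}[The differential game]\label{T:HJ}
Let $u$ solve (\ref{HJ}).
\begin{enumerate}
\item If $u_0=-\dist(\,\cdot\,,\Pi)$ for a Poisson process $\Pi$ of intensity one on $\R^d$, then $u$ stabilises to a deterministic constant $-\rho_{\rm c}$, with $0<\rho_{\rm c}<\infty$.
\item Assume that $d_1=d_2$ and that $A$ and $B$ are copies of the same convex body. If $u_0=f_\Xi-f_{\Xi'}$ for independent Poisson processes $\Xi,\Xi'$ of the same constant intensity on $\R^d\times(0,1]$, then $u$ stabilises to $0$.
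\end{enumerate}
\end{theorem}

Part~(ii) says that in a self-dual game the threshold is at the self-dual point. It is an analogue of the Harris--Kesten theorem of planar percolation, valid in every even dimension.

In the rest of the introduction, we describe the winning positions as a cellular automaton, explain the idea of the proofs, and discuss related work. Section~\ref{S:proofs} contains the proofs.

\subsection{Winning positions and cellular automata}\label{S:cell}

Let $G$ be the space in which the token moves. We call the set $W_0\sub G$ of outcomes that are wins for Bob the \emph{board}, and we let $W_t$ be the set of positions from which Bob has a winning strategy when $t$ moves remain. For $W,C\sub G$, write
\[
W\pm C:=\{w\pm c:w\in W,\ c\in C\},\qquad W\ominus C:=\{x\in G:x+C\sub W\}.
\]
Working backwards from the end of the game gives
\begin{equation}\label{rec}
W_t=\begin{cases}W_{t-1}\ominus A&\text{if the $t$-th move from the end is Alice's},\\
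W_{t-1}-B&\text{if it is Bob's}.\end{cases}
\end{equation}
On the lattice, the indicator function of $W_t$ therefore evolves as a monotone cellular automaton. For the game ${\rm ab}$ it is the automaton $X^{\rm ab}$ of \cite{CSS24}.

One motivation of \cite{CSS24} was the search for intermediate invariant laws, i.e., invariant laws that are not mixtures of the two constant states. Some exist for a simple reason: two steps of $X^{\rm ab}$ merely shift a configuration of the form $\zeta(i+j)$ if $\zeta$ has no isolated zeros. The more interesting question is which laws can be approached from a disordered initial state. Under the conclusions of Theorems~\ref{T:lattice} and \ref{T:cont}, only the constant states can be, except possibly at the threshold itself.

The proofs go as follows. A player who wins from all points of a cube of side $t$ with probability close to one, for a single $t$, wins with high probability at all much later times. This gives two thresholds, one for each player, and we must show that they coincide. Just above Alice's threshold, an influence inequality shows that the gaps in $W_t$ have size $o(t)$. Now make Bob slightly faster. He can then start at a distance of order $t$ from a winning position, play its strategy, and spend his surplus on closing the distance. So he wins from everywhere, and the faster Bob is above his own threshold.

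On the lattice, it follows that the intervals between the two thresholds are disjoint for different values of $\theta$. In the continuum, making Bob faster is the same as compressing space in his directions. This only makes the Poisson process slightly denser, so the interval is empty.

\subsection{Discussion and open problems}

On trees, the winning probability satisfies a recursion in one variable. This is the basis of \cite{Pea80} and of its extension to Galton--Watson trees in \cite{MS20}. In \cite{CSS24}, the remaining tree is used twice: it makes influences exponentially small, and it makes the domain of attraction of one constant state open. In our proofs, translation invariance and a finite-size criterion take over these two roles, and the comparison of speeds joins them.

For Toom's majority rule on $\Z^2$, the threshold $1/2$ was found in \cite{BFMM13} by means of planar duality. Such arguments are not available here. In Theorem~\ref{T:cont}, a winning strategy of Bob must answer every position of Alice, so the outcomes it uses form a set of dimension at least $d_1$, and those used by Alice form one of dimension at least $d_2$. For $d_1,d_2\geq2$, the problem thus resembles percolation of surfaces of codimension at least two. Self-dual thresholds for such surfaces have been obtained for homological events on a torus \cite{DKS20,SS26}. The events in Theorem~\ref{T:HJ} concern the full space.

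Lattice games with random \emph{running} payoffs are studied in \cite{GZ23,SZ24}, and their continuous counterparts in \cite{DSZ24}. They are related to the homogenisation of nonconvex Hamilton--Jacobi equations, which can fail in stationary ergodic media \cite{Zil17}. In our games the only payoff is the terminal one, and nothing is averaged along the play. For periodic data, the long-time behaviour of noncoercive equations like (\ref{HJ}) depends on non-resonance conditions \cite{AB10,Car10}. Theorem~\ref{T:HJ} needs no such condition, because a Poisson process has no preferred lengths.

Several ingredients of the proofs are borrowed. The influence inequality is that of Bourgain, Kahn, Kalai, Katznelson, and Linial \cite{BK+92}, which is also used in \cite{CSS24}. Applying it to symmetric events is due to Friedgut and Kalai \cite{FK96}, and passing to a torus and localising with the square root trick follows Bollob\'as and Riordan \cite{BR06}. The finite-size criterion is a standard renormalisation for automata that erode finite islands in the sense of Toom \cite{Too80}. Comparing a solution with a slightly rescaled copy of itself is reminiscent of the regularising effect of B\'enilan and Crandall \cite{BC81}. What is new, to our knowledge, is the use of a small gain in speed to turn macroscopic density of winning positions into full coverage, and the exchange of this gain for density.

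The main open problem is whether exceptional values exist in $(\theta_A,\theta_B)$. By Proposition~\ref{P:disjoint} below, they can occur only at jumps of the monotone function $p_{\rm c}$. The scaling argument does not help here, since compressing a lattice creates defects along whole hyperplanes. We also do not know the limit behaviour at the threshold. In particular, it remains open whether an intermediate invariant law is approached at $\lambda_{\rm c}$, and whether the answer depends on the dimension.

\section{Proofs}\label{S:proofs}

Throughout, $G$ is $\Z^d$, $\Z^{d_1}\times\R^{d_2}$, or $\R^d$. We write $\|\cdot\|$ for the supremum norm and set $Q_r:=G\cap[-r,r]^d$. For $j\in\N$, $jC$ is the sum of $j$ copies of the set $C$, with $0C:=\{0\}$. For convex $C$ this is the dilation of $C$, and we then also allow real $j\geq0$. Translating $A$ or $B$ only translates the sets $W_t$, and the boards in our theorems are translation invariant in law. We therefore assume that $0\in A\cap B$. All boards are closed sets, and so are all sets $W_t$.

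\subsection{The order of the moves}

This subsection is deterministic. The following relations are immediate from the definitions:
\begin{gather}
(W\ominus A)+A\ \sub\ W\ \sub\ (W+A)\ominus A,\label{adj}\\
(W\ominus A)+C\ \sub\ (W+C)\ominus A,\label{comm}
\end{gather}
and $(W\ominus A)\ominus A'=W\ominus(A+A')$. Formula (\ref{comm}) with $C=-B$ says that it is better to move late.

\begin{lemma}[Extreme orders]\label{L:sandwich}
Let $s\leq t$. If Alice makes $i$ and Bob makes $j$ of the moves numbered $s+1,\ldots,t$ from the end, then
\begin{equation}\label{sandwich}
(W_s\ominus iA)-jB\ \sub\ W_t\ \sub\ (W_s-jB)\ominus iA.
\end{equation}
\end{lemma}

\begin{Proof}
By (\ref{rec}), $W_t$ arises from $W_s$ by $i$ operations $\ominus A$ and $j$ operations $-B$, all of which are monotone. By (\ref{comm}), exchanging two neighbouring operations so that $-B$ is applied first can only enlarge the result. Repeated exchanges give both inclusions.
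\end{Proof}

\begin{lemma}[Additional moves]\label{L:slack}
Let $(W_t)$ and $(W'_t)$ be obtained from the same board with two different orders of the turns, in which Bob makes $N(t)$ and $N'(t)$ of the last $t$ moves, respectively. If $m(t):=N'(t)-N(t)\geq0$ for all $t$, then
\begin{equation}\label{slack}
W'_t\supset W_t+m(t)(A-B)\qquad(t\in\N).
\end{equation}
\end{lemma}

\begin{Proof}
We use induction on $t$, the case $t=0$ being trivial. Assume (\ref{slack}) for $t$, and consider the $(t+1)$-th move from the end. If it is Bob's in both games, subtract $B$ on both sides. If it is Alice's in both games, apply $\ominus A$ and use (\ref{comm}). If it is Bob's in the primed game only, then $m(t+1)=m(t)+1$, and the first inclusion in (\ref{adj}) gives $W_t\supset W_{t+1}+A$. Hence
\[
W'_{t+1}=W'_t-B\supset W_{t+1}+A-B+m(t)(A-B).
\]
If it is Alice's in the primed game only, then $m(t+1)=m(t)-1\geq0$ and $W_{t+1}=W_t-B$, so by the second inclusion in (\ref{adj}),
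\[
W'_{t+1}=W'_t\ominus A\supset\big(W_{t+1}+m(t+1)(A-B)+A\big)\ominus A\supset W_{t+1}+m(t+1)(A-B).
\]
\end{Proof}

\begin{lemma}[Sums contain cubes]\label{L:cube}
For each of the games in Subsection~\ref{S:main}, there exists $c>0$ such that $m(A-B)$ contains a translate of $Q_{cm}$ for all large $m$.
\end{lemma}

\begin{Proof}
Let $C\sub\Z^d$ be a finite set whose differences generate $\Z^d$. Each unit vector $e_i$ lies in $m_iC-m_iC$ for some $m_i$, so $m_iC$ contains a translate of $\{0,e_i\}$. With $m_0:=\sum_im_i$, the set $m_0C$ contains a translate of $\{0,1\}^d$. Hence $mC$ contains a translate of $\{0,\ldots,k\}^d$ whenever $m\geq km_0$. On the lattice, take $C=A-B$. In the other cases, $A-B$ is a product of two sets, each of which is a convex body or a finite set of the kind just considered.
\end{Proof}

\subsection{A finite-size criterion}\label{S:finite}

In this subsection and the next, $(W_t)_{t\in\N}$ is a family of subsets of $G$ that is a function of i.i.d.\ random variables $\omega=(\omega_z)_{z\in\Z^d}$, such that shifting $\omega$ by a vector in $\Z^d$ shifts each $W_t$ by the same vector. We assume that the following hold for some integer $K\geq1$.
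\begin{itemize}
\item[(L)] For $t\geq1$, whether $x\in W_t$ depends only on the $\omega_z$ with $\|z-x\|\leq Kt$.
\item[(E)] Let $R\geq1$ and $t-s\geq KR$. If $x\in W_t$, then $W_s\cap(x+Q_{K(t-s)})$ contains two points $y,y'$ with $\|y-y'\|>R$. The same holds with $W_t$ and $W_s$ replaced by their complements.
\end{itemize}
Both conditions are preserved when $K$ is increased. Condition (L) will be clear in all applications. Condition (E) says that islands of either colour disappear in linear time.

\begin{lemma}[Erosion]\label{L:erode}
Let $\mu,\nu>0$ be such that neither of the sets $\mu\hat A$ and $-\nu\hat B$ contains a translate of the other. Assume that for all $s<t$, (\ref{sandwich}) holds with integers $i,j\geq0$ that satisfy $|i-\mu(t-s)|\leq1$ and $|j-\nu(t-s)|\leq1$. Then (E) holds for some $K$ that depends only on $A,B,\mu,\nu$.
\end{lemma}

\begin{Proof}
Choose $\ell$ with $A,B\sub Q_\ell$ and put $\tau:=t-s$. For $K$ large, $iA+jB\sub Q_{K\tau}$. Let $x\in W_t$ and $Y:=W_s\cap(x+iA+jB)$. By the second inclusion in (\ref{sandwich}), $x+iA\sub Y-jB$. Suppose that $Y$ has diameter at most $R$. Taking convex hulls, we see that $i\hat A$ lies in a translate of $[-R,R]^d-j\hat B$. Dividing by $\tau$, it follows that $\mu\hat A$ lies in a translate of $[-\eps,\eps]^d-\nu\hat B$, where
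\[
\eps=(R+2\ell)/\tau\leq(1+2\ell)/K.
\]
By compactness and our assumption, this is impossible for small $\eps$, hence for large $K$.

If $x\notin W_t$, then the first inclusion in (\ref{sandwich}) gives $x+jB\sub Y'-iA$ with $Y':=(x+iA+jB)\setminus W_s$. We conclude in the same way, with the roles of the players exchanged.
\end{Proof}

The probabilities that Alice and Bob, respectively, have a winning position in $Q_t$ are
\begin{equation}\label{qdef}
q^0_t:=\P[Q_t\not\sub W_t]\qquad\text{and}\qquad q^1_t:=\P[W_t\cap Q_t\neq\emptyset].
\end{equation}
Note that $q^0_t+q^1_t\geq1$.

\begin{proposition}[Finite-size criterion]\label{P:finite}
There exist $\eta,\gamma>0$, depending only on $K$ and $d$, such that for $q=q^0$ and for $q=q^1$ the following holds. If $q_s<\eta$ for some $s\geq1$, then $q_t\leq e^{-t^\gamma}$ for all large $t$.
\end{proposition}

\begin{Proof}
The two cases are identical, so let $q=q^1$. Put $M:=K(2K+4)+1$, and let $s\geq1$ and $Ms\leq t\leq M^2s$. If $W_t$ meets $Q_t$, then by (E) with $R=(2K+4)s$, the set $W_s\cap Q_{(K+1)t}$ contains two points at distance more than $R$. Cover $Q_{(K+1)t}$ by $J=J(K,d)$ cubes $z+Q_s$ with $z\in s\Z^d$. Then $W_s$ meets two of these cubes whose centres are more than $2(K+1)s$ apart. For each such pair of cubes, the two events are independent by (L). Therefore
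\begin{equation}\label{square}
J^2q_t\leq(J^2q_s)^2\qquad(Ms\leq t\leq M^2s).
\end{equation}
Set $\eta:=e^{-1}J^{-2}$. If $q_s<\eta$, then by induction $J^2q_{M^ks}\leq\exp(-2^k)$ for all $k\geq0$. One more use of (\ref{square}) gives $q_t\leq\exp(-2^{k+1})$ for $M^{k+1}s\leq t\leq M^{k+2}s$. So any $\gamma<\log2/\log M$ will do.
\end{Proof}

\subsection{Sprinkling}

We use the influence inequality of \cite{BK+92}, in the form proved for general probability spaces in \cite[Section~2]{GJN16}. For an event $E$ that depends on $J$ i.i.d.\ random variables, let $I_z$ be the probability that the conditional probability of $E$, given all variables except the $z$-th, lies strictly between $0$ and $1$. Then
\begin{equation}\label{BKKKL}
\max_zI_z\geq c_0\,\P[E]\big(1-\P[E]\big)\frac{\log J}{J},
\end{equation}
where $c_0>0$ is an absolute constant.

We add the following assumption to the setting of Subsection~\ref{S:finite}.
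\begin{itemize}
\item[(M)] The $\omega_z$ take values in a partially ordered space with a least element $\bot$ and a greatest element $\top$. Their common law $\pi$ is positively associated and satisfies $\kappa:=\pi(\{\bot\})>0$. The sets $W_t$ are increasing functions of $\omega$.
\end{itemize}
Here positive association means that increasing events are nonnegatively correlated. It is preserved under products, increasing maps, and reversal of the order. It holds for Bernoulli variables and for Poisson processes \cite[Thm~20.4]{LP18}. Let $\P_\sigma$ be the law under which the $\omega_z$ are i.i.d.\ with law $(1-\sigma)\pi+\sigma\delta_\top$. This law is an increasing image of the product of $\pi$ and a Bernoulli law, so it is positively associated too. We set
\[
r_t:=t\,(\log t)^{-1/(2d)}.
\]

\begin{proposition}[Winning positions become dense]\label{P:sprinkle}
Assume (L) and (M), and assume that $\inf_{t\geq1}q^1_t>0$ under $\P_0$. Then for each $0<\sigma<1$, one has under $\P=\P_\sigma$
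\begin{equation}\label{dense}
\lim_{t\to\infty}\ \inf_{v\in G}\ \P\big[v+Q_{2t}\sub W_t+Q_{r_t}\big]=1.
\end{equation}
\end{proposition}

\begin{Proof}
Fix a large $t$ and put $T:=2(K+2)t$. We first let $\omega$ be periodic with period $T$ in each direction, and i.i.d.\ on a fundamental domain. By (L), this does not change the law of $W_t$ within any translate of $Q_t$ by a vector in $\Z^d$. In the periodic model, let $E:=\{W_t\neq\emptyset\}$ and $\varphi(\sigma):=\P_\sigma[E]$. Then $\varphi(0)\geq q^1_t$, where $q^1_t$ refers to $\P_0$.

Write $\omega^{z,w}$ for $\omega$ with $\omega_z$ replaced by $w$. Differentiating the product measure and using that $E$ is increasing, we get
\begin{align*}
\varphi'(\sigma)&=\sum_z\E_\sigma\Big[1_E(\omega^{z,\top})-\int1_E(\omega^{z,w})\,\pi({\rm d}w)\Big]\\
&\geq\kappa\sum_z\P_\sigma\big[\omega^{z,\top}\in E,\ \omega^{z,\bot}\notin E\big]\ \geq\ \kappa\sum_zI_z,
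\end{align*}
where $z$ ranges over the $T^d$ sites of the torus. The event $E$ is invariant under translations of the torus, so all influences are equal, and (\ref{BKKKL}) gives $\varphi'\geq c_0\kappa\,\varphi(1-\varphi)\log t$. Integrating, we obtain
\begin{equation}\label{torus}
1-\varphi(\sigma)\leq t^{-c_0\kappa\sigma}/q^1_t.
\end{equation}

Put $k:=\lfloor r_t/2\rfloor$. The torus, and also any translate of $Q_{2t}$, can be covered by at most $J_t:=C\sqrt{\log t}$ cubes $z+Q_k$ with $z\in k\Z^d$, where $C=C(K,d)$. The events that $W_t$ misses these cubes are decreasing. They have a common probability $\eps_t$ under $\P_\sigma$, which is the same in the periodic and the original model. By positive association, $\eps_t^{J_t}\leq1-\varphi(\sigma)$. So by (\ref{torus}), $\eps_t\leq\exp(-c\sqrt{\log t})$ for some $c>0$ and all large $t$.

Now return to the original model. If $W_t$ meets all cubes in a covering of $v+Q_{2t}$, then $v+Q_{2t}\sub W_t+Q_{r_t}$. This fails with probability at most $J_t\eps_t$, which tends to zero.
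\end{Proof}

\subsection{Games on the lattice}

Let $G=\Z^d$, and let $\omega_z\in\{0,1\}$ indicate whether $z\in W_0$. For $\theta_A<\theta<\theta_B$, condition (L) is clear, and (E) follows from Lemmas~\ref{L:sandwich} and \ref{L:erode} with $\mu=1-\theta$ and $\nu=\theta$. The constant $K$ does not depend on $p$. Define
\begin{equation}\label{ppm}
p_-(\theta):=\sup\{p:q^1_t\to0\}\qquad\text{and}\qquad p_+(\theta):=\inf\{p:q^0_t\to0\}.
\end{equation}
The probability $q^1_t$ is nondecreasing in $p$, and $q^0_t$ is nonincreasing. Since $q^1_1\to0$ as $p\to0$ and $q^0_1\to0$ as $p\to1$, Proposition~\ref{P:finite} and the bound $q^0_t+q^1_t\geq1$ give
\begin{equation}\label{nontriv}
0<p_-(\theta)\leq p_+(\theta)<1.
\end{equation}

\begin{proposition}[Disjoint intermediate phases]\label{P:disjoint}
Let $\theta_A<\theta<\theta_B$. Then (\ref{dense}) holds for all $p>p_-(\theta)$. Moreover,
\begin{equation}\label{disjoint}
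p_+(\theta')\leq p_-(\theta)\qquad(\theta<\theta'<\theta_B).
\end{equation}
\end{proposition}

\begin{Proof}
For $p=1$, formula (\ref{dense}) is trivial. Let $p_-(\theta)<p_0<p<1$. By Proposition~\ref{P:finite}, at density $p_0$ we have $q^1_t\geq\eta$ for all $t\geq1$. Condition (M) holds with $\kappa=1-p_0$, and $\P_\sigma$ is the product law of density $p$ for a suitable $0<\sigma<1$. So Proposition~\ref{P:sprinkle} gives (\ref{dense}).

Let $(W'_t)$ be the winning sets for the parameter $\theta'$ on the same board. Lemma~\ref{L:slack} applies, with
\[
m(t)=\lceil\theta't\rceil-\lceil\theta t\rceil\geq(\theta'-\theta)t-1.
\]
Since $r_t=o(t)$, Lemma~\ref{L:cube} yields deterministic $v_t\in\Z^d$ such that $W'_t\supset v_t+W_t+Q_{r_t}$ for large $t$. By (\ref{dense}) with $v=-v_t$, the probability that $Q_t\sub W'_t$ tends to one. Hence $p_+(\theta')\leq p$.
\end{Proof}

The remaining values of $\theta$ are handled by a direct growth argument.

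\begin{lemma}[Unbalanced games]\label{L:unbal}
If $\theta<\theta_A$ and $p<1$, then $P_n(\theta,p)\leq e^{-cn^d}$ for some $c>0$ and all large $n$. If $\theta>\theta_B$ and $p>0$, then the same bound holds for $1-P_n(\theta,p)$.
\end{lemma}

\begin{Proof}
We prove the first claim; for the second, exchange the roles of the players. Choose $\theta^*>\theta$ at which Alice outruns Bob, and put $\Delta:=-\hat A$ and $\xi:=(1-\theta^*)/\theta^*$. Then $w+\hat B\sub\xi\Delta$ for some $w\in\R^d$. In particular, $B-B$ lies in the linear span of $A-A$, so $\Delta$ has nonempty interior.

Let $S(y,k):=\Z^d\cap(y+k\Delta)$ and $Z_t:=\Z^d\setminus W_t$. A move of Alice replaces $Z_t$ by $Z_t-A$, and a move of Bob replaces it by $Z_t\ominus B$. For real $k\geq d+\xi$, we have
\[
S(y,k)-A\supset S(y,k+1)\qquad\text{and}\qquad S(y,k)\ominus B\supset S(y+w,k-\xi).
\]
The second inclusion follows from the choice of $w$. For the first, by Carath\'eodory's theorem a point of $S(y,k+1)$ has the form $x=y-\sum_{i=0}^dc_i\alpha_i$ with $\alpha_i\in A$, $c_i\geq0$, and $\sum_ic_i=k+1$. Some $c_i$ is at least one, and then $x+\alpha_i\in S(y,k)$.

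Put $k_0:=d+2\xi+1$ and $k_t:=k_0+t-(1+\xi)\lceil\theta t\rceil$. Since $1+\xi=1/\theta^*$, we have $k_t\geq d+\xi+(1-\theta/\theta^*)t$. By induction, $S(y,k_0)\sub Z_0$ implies $S(y+\lceil\theta t\rceil w,k_t)\sub Z_t$. The latter set contains the origin for all $y\in\Z^d$ in a cube with side of order $t$. Among these $y$, we can select a number of order $t^d$ for which the sets $S(y,k_0)$ are disjoint. Each of these sets lies in $Z_0$ independently, with a probability that is positive and does not depend on $t$.
\end{Proof}

\subsection{Continuous moves}\label{S:cont}

We now turn to the settings of Theorems~\ref{T:cont} and \ref{T:HJ}, which we treat together. From here on, $t$ counts rounds. For a closed board $W$, let $\Phi_t(W;A,B)$ be Bob's set of winning positions in the game of $t$ rounds. Thus $\Phi_0=W$ and $\Phi_{t+1}=(\Phi_t-B)\ominus A$. If $G=\R^d$, we also define a continuous-time version:
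\begin{multline}\label{Psi}
\Psi_t(W;A,B):=\big\{x:\text{for each }\delta>0,\\
x\in\Phi_{kt}(W+Q_\delta;A/k,B/k)\text{ for all large }k\in\N\big\}.
\end{multline}
To relate this to (\ref{HJ}), let
\[
T_ku(x):=\min_{\alpha\in A}\max_{\beta\in B}u\big(x+(\alpha+\beta)/k\big).
\]
We use the classical fact that for Lipschitz $u_0$ and $t\in\N$, the iterates $u^k_t:=(T_k)^{kt}u_0$ converge locally uniformly, as $k\to\infty$, to the viscosity solution $u(t,\,\cdot\,)$ of (\ref{HJ}); see \cite{Sou85,BS91}. This is usually stated for bounded $u_0$, which is no restriction since the speed of propagation is finite.

\begin{lemma}[Properties of the winning sets]\label{L:props}
For Lipschitz $u_0$, $c\in\R$, and $t\in\N$,
\begin{equation}\label{level}
\Psi_t(\{u_0\geq c\};A,B)=\{u(t,\,\cdot\,)\geq c\}.
\end{equation}
Moreover, both $F=\Phi$ and $F=\Psi$ have the following properties.
\begin{enumerate}
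\item $F_t(W;A,B)$ is increasing in $W$, decreasing in $A$, and commutes with translations of $W$. Whether it contains $x$ depends only on $W\cap(x+tA+tB+Q_1)$.
\item $gF_t(W;A,B)=F_t(gW;gA,gB)$ for each linear automorphism $g$ of $G$.
\item The sets $W_t:=F_t(W;A,B)$ satisfy (\ref{sandwich}) with $i=j=t-s$.
\item $F_t(W;A,(1+\eps)B)\supset F_t(W;A,B)-\eps tB$ for all $\eps>0$.
\end{enumerate}
\end{lemma}

\begin{Proof}
For $F=\Phi$, properties (i) and (ii) are clear, and (iii) is Lemma~\ref{L:sandwich}. For (iv), write $W'_t$ for the left-hand side and use induction. Since $B$ is convex, $(1+\eps)B=B+\eps B$. So by (\ref{comm}),
\[
W'_{t+1}\supset\big(W_t-B-\eps(t+1)B\big)\ominus A\supset W_{t+1}-\eps(t+1)B.
\]

The extrema in $T_k$ are attained, so $\{u^k_t\geq c\}=\Phi_{kt}(\{u_0\geq c\};A/k,B/k)$. Therefore $u(t,x)\geq c$ if and only if for each $\delta>0$, we have $x\in\Phi_{kt}(\{u_0\geq c-\delta\};A/k,B/k)$ for all large $k$. Only the part of the board in the compact set $x+tA+tB$ matters here. Within this set, each member of one of the families $(\{u_0\geq c-\delta\})_{\delta>0}$ and $(\{u_0\geq c\}+Q_\delta)_{\delta>0}$ contains a member of the other. This proves (\ref{level}).

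For $F=\Psi$, properties (i) and (ii) follow from (\ref{Psi}). To prove (iii) and (iv), write $W=\{u_0\geq0\}$ with $u_0:=-(1\wedge\dist(\,\cdot\,,W))$. Applying (iii) and (iv) for $\Phi$ to all level sets of $u_0$ gives, with $j=t-s$,
\begin{gather*}
\max_{\beta\in jB}\min_{\alpha\in jA}u^k_s(x+\alpha+\beta)\leq u^k_t(x)\leq\min_{\alpha\in jA}\max_{\beta\in jB}u^k_s(x+\alpha+\beta),\\
\tilde u^k_t(x)\geq\max_{\beta\in\eps tB}u^k_t(x+\beta),
\end{gather*}
where $\tilde u^k_t$ is defined with $(1+\eps)B$ in place of $B$. These inequalities pass to the limit $k\to\infty$, and (\ref{level}) turns them into (iii) and (iv).
\end{Proof}

Let $F$ be $\Phi$ or $\Psi$, and let $W_t:=F_t(W_0;A,B)$. The sets $A$ and $B$ lie in complementary subspaces and neither is a single point. So (E) holds by Lemma~\ref{L:erode} with $\mu=\nu=1$. For all boards below, (L) follows from Lemma~\ref{L:props}~(i).

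\begin{lemma}[A faster Bob wins everywhere]\label{L:fast}
Let $W_0$ be a random board for which (\ref{dense}) holds. Then for each $0<\eps\leq1$,
\[
\limsup_{s\to\infty}\P\big[Q_{2s}\sub F_s(W_0;A,(1+\eps)B)\big]=1.
\]
\end{lemma}

\begin{Proof}
Given a large $t$, put $j:=\lfloor\eps t/4\rfloor$ and $s:=t-j$, so that $\eps s\geq2j$. The second inclusion in (\ref{sandwich}), together with (\ref{adj}), gives $W_s-jB\supset W_t+jA$. Using Lemma~\ref{L:props}~(iv) and $0\in B$, we get
\[
F_s(W_0;A,(1+\eps)B)\supset W_s-2jB\supset W_t+j(A-B).
\]
By Lemma~\ref{L:cube}, $j(A-B)$ contains a deterministic translate of $Q_{r_t}$. Now apply (\ref{dense}).
\end{Proof}

\begin{proposition}[Boolean boards]\label{P:boolean}
Let $D:=\{x\in G:|x|\leq\rho\}$ and $W_0:=\Pi+D$, where $\Pi$ is a Poisson process of intensity $\lambda$. For both $F=\Phi$ and $F=\Psi$, there exist $0<\lambda_{\rm c}<\infty$ and $\eta,\gamma>0$ such that for all large $t$, one has $q^1_t\leq e^{-t^\gamma}$ if $\lambda<\lambda_{\rm c}$ and $q^0_t\leq e^{-t^\gamma}$ if $\lambda>\lambda_{\rm c}$. At $\lambda=\lambda_{\rm c}$, one has $q^0_t,q^1_t\geq\eta$ for all $t\geq1$.
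\end{proposition}

\begin{Proof}
Let $\Lambda:=G\cap[0,1)^d$ and $\omega_z:=(\Pi-z)\cap\Lambda$, so that $W_0=\bigcup_z(z+\omega_z+D)$. The constant $K$ in (L) and (E) does not depend on $\lambda$. Define $\lambda_\pm$ as in (\ref{ppm}). A given bounded set misses $W_0$ with probability tending to one as $\lambda\to0$, and is covered by $W_0$ with probability tending to one as $\lambda\to\infty$. As in (\ref{nontriv}), it follows that $0<\lambda_-\leq\lambda_+<\infty$. Fix $\lambda>\lambda_-$ and $0<\eps\leq1$. We will show that
\begin{equation}\label{lamgoal}
\lambda_+\leq(\lambda+\eps)(1+\eps)^{d_2}.
\end{equation}

\emph{Sprinkling.} Order the finite subsets of $\Lambda$ by inclusion, and add the closure of $\Lambda$ as a greatest element $\top$. Then (M) holds with $\bot=\emptyset$ and $\kappa=e^{-\lambda}$, and $q^1_t\geq\eta$ for all $t\geq1$ by Proposition~\ref{P:finite}. So (\ref{dense}) holds under $\P_\sigma$ for each $0<\sigma<1$.

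Choose an integer $\ell\geq1+\rho$. Independently of $\Pi$, let $\Pi_z$ $(z\in\Z^d)$ be independent Poisson processes of intensity $\eps(2\ell+1)^{-d}$ on $z+Q_\ell$. The union of $\Pi$ and all $\Pi_z$ can be enlarged to a Poisson process of intensity $\lambda+\eps$. The events $\{\Pi_z+D\supset z+Q_\ell\}$ are independent and have a common probability $0<\sigma<1$. Replacing $\omega_z$ by $\top$ when this event occurs gives a board with law $\P_\sigma$ that is contained in the board of intensity $\lambda+\eps$. Hence (\ref{dense}) holds for the latter board.

\emph{Scaling.} Let $\Pi'$ have intensity $\lambda+\eps$, and put $g(a,b):=(a,b/(1+\eps))$. Then $gA=A$, $g((1+\eps)B)=B$, and $gD\sub D$. By Lemma~\ref{L:props},
\[
g\,F_s\big(\Pi'+D;A,(1+\eps)B\big)=F_s(g\Pi'+gD;A,B)\sub F_s(g\Pi'+D;A,B).
\]
Since $gQ_{2s}\supset Q_s$, Lemma~\ref{L:fast} shows that $\liminf_sq^0_s=0$ for the board $g\Pi'+D$. But $g\Pi'$ is a Poisson process of intensity $(\lambda+\eps)(1+\eps)^{d_2}$, so Proposition~\ref{P:finite} gives (\ref{lamgoal}).

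Letting $\eps\downarrow0$ and $\lambda\downarrow\lambda_-$, we get $\lambda_-=\lambda_+=:\lambda_{\rm c}$. The rates follow from Proposition~\ref{P:finite}. Finally, $q^0_t$ and $q^1_t$ are continuous in $\lambda$ by (L). If $q^1_t<\eta$ at $\lambda_{\rm c}$ for some $t\geq1$, then the same is true for a slightly larger intensity, which contradicts the definition of $\lambda_-$. The argument for $q^0_t$ is the same.
\end{Proof}

\begin{proposition}[The self-dual board]\label{P:dual}
In the setting of Theorem~\ref{T:HJ}~(ii), let $F=\Psi$ and $W_0:=\{u_0\geq-4\delta\}$ with $0<\delta\leq1$. Then there exists $\gamma>0$ such that $q^0_t\leq e^{-t^\gamma}$ for all large $t$.
\end{proposition}

\begin{Proof}
Let $\iota(a,b):=(b,a)$. Since $A$ and $B$ are copies of the same body,
\begin{equation}\label{swap}
\text{if $u$ solves (\ref{HJ}), then so does $-u(t,\iota x)$, with initial state $-u_0\circ\iota$.}
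\end{equation}
Extend $\Xi$ to a Poisson process $\tilde\Xi$ of the same intensity on $\R^d\times(0,1+\delta]$, independent of $\Xi'$. We first prove (\ref{dense}) for the board $\tilde W:=\{f_{\tilde\Xi}\geq f_{\Xi'}\}$.

\emph{A symmetric board that satisfies (M).} Fix a small $\sigma>0$. Declare each $z\in\Z^d$ \emph{full for Bob} with probability $\sigma$, and \emph{full for Alice} with probability $\sigma$, all independently of each other and of $\Xi,\Xi'$. Let $f$ be the maximum of $f_\Xi$ and of the functions $(1-\dist(\,\cdot\,,z+[0,1]^d))\vee0$ over all $z$ that are full for Bob. Define $f'$ in the same way from $\Xi'$ and Alice's full sites. The function $f'\circ\iota-f\circ\iota$ has the same law as $f-f'$. By (\ref{swap}) and (\ref{level}), the board $\{f-f'\geq0\}$ therefore satisfies $q^1_t\geq\P[0\in W_t]\geq1/2$ for all $t$.

Let $\omega_z$ be the pair of contributions of the cell $z+[0,1)^d$ to $f$ and $f'$. These are functions that vanish outside $z+Q_2$. We order such pairs, shifted to the origin, pointwise in the first component and in reverse in the second. The law of $\omega_z$ is positively associated. The state in which $z$ is full for Alice and contributes nothing to $f$ is a least element, and it has positive probability. We add a greatest element $\top$: a cell in this state contributes to neither $f$ nor $f'$, but adds $z+Q_2$ to the board. Then (M) holds, and Proposition~\ref{P:sprinkle} gives (\ref{dense}) under $\P_\sigma$.

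\emph{Domination.} As in the proof of Proposition~\ref{P:boolean}, the points of $\tilde\Xi$ with height $h>1$ contain independent Poisson processes on the sets $(z+Q_2)\times(1,1+\delta]$, each with $5^{-d}$ times the full intensity. Call $z$ \emph{lucky} if each point of $z+Q_2$ lies within distance $\delta/2$ of a point of the $z$-th process with height at least $1+\delta/2$. Sites are lucky independently of each other and of $\Xi,\Xi'$, with a probability $\sigma_0>0$. If $z$ is lucky, then $f_{\tilde\Xi}\geq1\geq f_{\Xi'}$ on $z+Q_2$.

Choose $\sigma\leq\sigma_0/2$. We can then realise $\P_\sigma$ in such a way that each site that is full for Bob or in the state $\top$ is lucky. Let $x$ be a point of the resulting board. If $x\in z+Q_2$ for a lucky $z$, then $x\in\tilde W$. Otherwise $f_{\tilde\Xi}(x)\geq f_\Xi(x)=f(x)\geq f'(x)\geq f_{\Xi'}(x)$, and again $x\in\tilde W$. So (\ref{dense}) holds for $\tilde W$.

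\emph{Scaling.} The map $g(a,b):=((1+\delta)a,b/(1+\delta))$ preserves volume, since $d_1=d_2$. Hence
\[
\Gamma:=\{(gy,h-\delta):(y,h)\in\tilde\Xi,\ h>\delta\}\qquad\text{and}\qquad\Gamma':=\{(gy,h):(y,h)\in\Xi'\}
\]
have the same joint law as $\Xi$ and $\Xi'$. Both $g$ and $g^{-1}$ stretch lengths by a factor of at most $1+\delta$. The cones of $\tilde\Xi$ have radius at most $2$, and those of $\Gamma'$ at most $1$. Therefore
\[
f_\Gamma(gx)\geq f_{\tilde\Xi}(x)-3\delta\qquad\text{and}\qquad f_{\Gamma'}(gx)\leq f_{\Xi'}(x)+\delta,
\]
so $g\tilde W$ is contained in $W^*:=\{f_\Gamma-f_{\Gamma'}\geq-4\delta\}$, which has the law of $W_0$. Since $gA=(1+\delta)A\supset A$ and $g((1+\delta)B)=B$, Lemma~\ref{L:props} gives
\[
g\,\Psi_s\big(\tilde W;A,(1+\delta)B\big)=\Psi_s(g\tilde W;gA,B)\sub\Psi_s(W^*;A,B).
\]
By Lemma~\ref{L:fast} and $gQ_{2s}\supset Q_s$, we have $\liminf_sq^0_s=0$ for the board $W_0$. Proposition~\ref{P:finite} completes the proof.
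\end{Proof}

\subsection{Proof of the main results}

\begin{Proof}[of Theorem~\ref{T:lattice}]
Lemma~\ref{L:unbal} covers $\theta<\theta_A$ and $\theta>\theta_B$, and shows in passing that $\theta_A\leq\theta_B$. For $\theta_A<\theta<\theta_B$, we have $P_n\leq q^1_n$ and $1-P_n\leq q^0_n$. So by Proposition~\ref{P:finite}, the first bound in (\ref{latthr}) holds for $p<p_-(\theta)$ and the second for $p>p_+(\theta)$. By (\ref{disjoint}), the open intervals $(p_-(\theta),p_+(\theta))$ are disjoint for different values of $\theta$, so only countably many of them are nonempty. For all other $\theta$, set $p_{\rm c}(\theta):=p_-(\theta)=p_+(\theta)$. The remaining claims follow from (\ref{nontriv}) and (\ref{disjoint}).
\end{Proof}

\begin{Proof}[of Proposition~\ref{P:handicap}]
Let $p_-(\theta)$ be as in (\ref{ppm}). Bob wins the game with handicap if and only if $0\in W_n-m_nB$. For large $n$ we have $m_nB\sub Q_n$, so this event has probability at most $q^1_n$, which tends to zero if $p<p_-(\theta)$.

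Let $p>p_-(\theta)$ and $t:=n+m_n$. Apply Lemma~\ref{L:slack}, with a primed order that agrees with the original one in the last $n$ moves and gives all earlier moves to Bob. Then $W'_t=W_n-m_nB$ and $m(t)\geq(1-\theta)m_n-1$. Since $m_n/r_t\to\infty$, Lemma~\ref{L:cube} shows that $W'_t$ contains a deterministic translate of $W_t+Q_{r_t}$ for large $n$. By Proposition~\ref{P:disjoint}, it contains the origin with probability tending to one.
\end{Proof}

\begin{Proof}[of Theorem~\ref{T:cont}]
Apply Proposition~\ref{P:boolean} with $F=\Phi$, and use that $\tilde P_n\leq q^1_n$ and $1-\tilde P_n\leq q^0_n$.
\end{Proof}

\begin{Proof}[of Theorem~\ref{T:HJ}]
Fix $c\in\R$, and define $q^0_n,q^1_n$ for $F=\Psi$ and the board $\{u_0\geq c\}$. Suppose that $\sum_nq^0_n<\infty$. For each $L$, the cube $Q_{Ln}$ is covered by a bounded number of translates of $Q_n$. So by (\ref{level}) and the Borel--Cantelli lemma, almost surely $u(n,\,\cdot\,)\geq c$ on $Q_{Ln}$ for all large $n\in\N$. By the comparison principle and the finite speed of propagation, it follows that almost surely, for each $L$, we have $u(t,\,\cdot\,)\geq c$ on $Q_{Lt}$ for all large real $t$. In the same way, $\sum_nq^1_n<\infty$ implies that $u(t,\,\cdot\,)\leq c$ on $Q_{Lt}$ for all large $t$.

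For part~(i), let $\lambda_{\rm c}$ be the threshold of Proposition~\ref{P:boolean} for $F=\Psi$ and radius one. For $\rho>0$, the function $\rho^{-1}u(\rho t,\rho x)$ solves (\ref{HJ}) with initial state $-\dist(\,\cdot\,,\rho^{-1}\Pi)$, and $\rho^{-1}\Pi$ has intensity $\rho^d$. We apply the previous paragraph to this function with $c=-1$. It shows that almost surely, for each $L$ and all large $t$, on $Q_{Lt}$ we have $u(t,\,\cdot\,)\geq-\rho$ if $\rho^d>\lambda_{\rm c}$, and $u(t,\,\cdot\,)\leq-\rho$ if $\rho^d<\lambda_{\rm c}$. Letting $\rho$ run through the rationals proves the claim, with $\rho_{\rm c}=\lambda_{\rm c}^{1/d}$.

For part~(ii), Proposition~\ref{P:dual} shows that almost surely $\liminf_{t\to\infty}\inf_{Q_{Lt}}u(t,\,\cdot\,)\geq0$ for all $L$. The matching upper bound follows from (\ref{swap}), since $-u_0\circ\iota$ has the same law as $u_0$.
\end{Proof}

\begin{thebibliography}{BFMM13}

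\bibitem[AB10]{AB10}
O.~Alvarez and M.~Bardi.
Ergodicity, stabilization, and singular perturbations for Bellman--Isaacs equations.
\emph{Mem.\ Amer.\ Math.\ Soc.}~204(960), 2010.

\bibitem[BC81]{BC81}
Ph.~B\'enilan and M.G.~Crandall.
Regularizing effects of homogeneous evolution equations.
In \emph{Contributions to Analysis and Geometry}, 23--39. Johns Hopkins Univ.\ Press, 1981.

\bibitem[BFMM13]{BFMM13}
A.~Bu\v{s}i\'c, N.~Fat\`es, J.~Mairesse, and I.~Marcovici.
Density classification on infinite lattices and trees.
\emph{Electron.\ J.\ Probab.}~18(51), 2013.

\bibitem[BK+92]{BK+92}
J.~Bourgain, J.~Kahn, G.~Kalai, Y.~Katznelson, and N.~Linial.
The influence of variables in product spaces.
\emph{Israel J.\ Math.}~77 (1992), 55--64.

\bibitem[BR06]{BR06}
B.~Bollob\'as and O.~Riordan.
The critical probability for random Voronoi percolation in the plane is $1/2$.
\emph{Probab.\ Theory Related Fields}~136 (2006), 417--468.

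\bibitem[BS91]{BS91}
G.~Barles and P.E.~Souganidis.
Convergence of approximation schemes for fully nonlinear second order equations.
\emph{Asymptotic Anal.}~4 (1991), 271--283.

\bibitem[Car10]{Car10}
P.~Cardaliaguet.
Ergodicity of Hamilton--Jacobi equations with a noncoercive nonconvex Hamiltonian in $\R^2/\Z^2$.
\emph{Ann.\ Inst.\ H.~Poincar\'e Anal.\ Non Lin\'eaire}~27 (2010), 837--856.

\bibitem[CSS24]{CSS24}
N.~Cardona-Tob\'on, A.~Sturm, and J.M.~Swart.
A min-max random game on a graph that is not a tree.
arXiv:2409.02660, 2024.

\bibitem[DKS20]{DKS20}
P.~Duncan, M.~Kahle, and B.~Schweinhart.
Homological percolation on a torus: plaquettes and permutohedra.
arXiv:2011.11903, 2020.

\bibitem[DSZ24]{DSZ24}
A.~Davini, R.~Saona, and B.~Ziliotto.
Stochastic homogenization of HJ equations: a differential game approach.
arXiv:2406.18404, 2024.

\bibitem[ES84]{ES84}
L.C.~Evans and P.E.~Souganidis.
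Differential games and representation formulas for solutions of Hamilton--Jacobi--Isaacs equations.
\emph{Indiana Univ.\ Math.\ J.}~33 (1984), 773--797.

\bibitem[FK96]{FK96}
E.~Friedgut and G.~Kalai.
Every monotone graph property has a sharp threshold.
\emph{Proc.\ Amer.\ Math.\ Soc.}~124 (1996), 2993--3002.

\bibitem[GJN16]{GJN16}
G.R.~Grimmett, S.~Janson, and J.R.~Norris.
Influence in product spaces.
\emph{Adv.\ in Appl.\ Probab.}~48(A) (2016), 145--152.

\bibitem[GZ23]{GZ23}
G.~Garnier and B.~Ziliotto.
Percolation games.
\emph{Math.\ Oper.\ Res.}~48 (2023), 2156--2166.

\bibitem[LP18]{LP18}
G.~Last and M.~Penrose.
\emph{Lectures on the Poisson Process.}
Cambridge Univ.\ Press, 2018.

\bibitem[MS20]{MS20}
J.B.~Martin and R.~Stasi\'nski.
Minimax functions on Galton--Watson trees.
\emph{Combin.\ Probab.\ Comput.}~29 (2020), 455--484.

\bibitem[Pea80]{Pea80}
J.~Pearl.
Asymptotic properties of minimax trees and game-searching procedures.
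\emph{Artificial Intelligence}~14 (1980), 113--138.

\bibitem[Sou85]{Sou85}
P.E.~Souganidis.
Max-min representations and product formulas for the viscosity solutions of Hamilton--Jacobi equations with applications to differential games.
\emph{Nonlinear Anal.}~9 (1985), 217--257.

\bibitem[SS26]{SS26}
B.~Schweinhart and M.~Shuman.
Voronoi percolation: topological stability and giant cycles.
arXiv:2601.00793, 2026.

\bibitem[SZ24]{SZ24}
A.~Sep\'ulveda and B.~Ziliotto.
The game behind oriented percolation.
arXiv:2408.13796, 2024.

\bibitem[Too80]{Too80}
A.L.~Toom.
Stable and attractive trajectories in multicomponent systems.
In \emph{Multicomponent Random Systems}, 549--575. Dekker, 1980.

\bibitem[Zil17]{Zil17}
B.~Ziliotto.
Stochastic homogenization of nonconvex Hamilton--Jacobi equations: a counterexample.
\emph{Comm.\ Pure Appl.\ Math.}~70 (2017), 1798--1809.

\end{thebibliography}

\end{document}
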